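\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\card}{\operatorname{Card}}

\begin{document}

\title[Optimal distortion for the Besicovitch Covering Property]
{Besicovitch Covering Property with optimal distortion on the Heisenberg groups and in step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 53C17, 43A80}
\keywords{Covering theorems, Heisenberg groups, Homogeneous distances, Bi-Lipschitz distortion}

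\begin{abstract}
Le Donne and Rigot proved that the Carnot-Carath\'eodory distance of a Heisenberg group is bi-Lipschitz equivalent to a distance with the Besicovitch Covering Property (BCP). We find the best constant: distortion $D$ can be achieved if and only if $D>\sqrt2$. The answer is the same for every sub-Riemannian Carnot group of step two and every compact sub-Riemannian manifold of step two. The lower bound assumes no invariance of the new distance. On groups, the upper bound is given by smooth homogeneous distances that satisfy the strong form of Besicovitch's theorem. We also give a formula for the best constant when one starts from an arbitrary homogeneous distance in step two. It equals $1$ exactly when the unit ball is star-shaped in the horizontal variable.
\end{abstract}

\maketitle

\section{Introduction}

The usual distances on the Heisenberg groups $\HH^n$ fail the Besicovitch Covering Property (BCP). This was shown in \cite{KR} and \cite{SW} for the Cygan-Kor\'anyi distance, and in \cite{R} for the Carnot-Carath\'eodory distance. The main theorem of Le Donne and Rigot in \cite{LR1} says that a bi-Lipschitz change of distance repairs the failure: BCP holds for the Hebisch-Sikora distances \cite{HS} on $\HH^n$, whose unit balls are Euclidean balls. In the opposite direction, BCP can be destroyed by an arbitrarily small bi-Lipschitz change (\cite{P}, \cite[Theorem~1.6]{LR1}). In this paper we determine exactly how large a change is needed to create it.

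Two later works are close to ours. Le Donne and Rigot \cite{LR2} proved that a Carnot group carries a homogeneous distance with BCP if and only if its step is at most two, and that sub-Riemannian Carnot groups of step at least two never have BCP. Nicolussi Golo and Rigot \cite{GR} gave necessary conditions and sufficient conditions for a homogeneous distance on $\HH^1$ to have BCP. They deduced that the Cygan-Kor\'anyi distance on $\HH^1$ is a limit of distances with BCP.

We identify all the homogeneous distances that are such limits, on every group of step two and without any regularity assumption. Sub-Riemannian distances are never among them. They are separated from the distances with BCP by the factor $\sqrt2$, whatever the group.

\subsection{Besicovitch Covering Property}
Balls are closed. A metric space has \emph{BCP} if there is an integer $L$ such that, whenever every point of a bounded set $A$ is the center of a ball from a family $\mathcal B$, some subfamily of $\mathcal B$ covers $A$ and has multiplicity at most $L$. It has the \emph{strong} property, \emph{s-BCP}, if the subfamily can be chosen to be a union of $L$ families of pairwise disjoint balls.

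\begin{definition}
Let $\rho$ be a pseudo-distance. A \emph{Besicovitch configuration} of size $k$ consists of points $x,y_1,\dots,y_k$ such that
\[
\rho(y_i,y_j)>\max\{\rho(x,y_i),\rho(x,y_j)\}\qquad\text{for all } i\ne j.
\]
The \emph{weak} property, \emph{w-BCP}, holds if the sizes of such configurations are bounded.
\end{definition}

For a distance, this amounts to bounding the number of balls that have a common point while none contains the center of another. One has s-BCP $\Rightarrow$ BCP $\Rightarrow$ w-BCP, and the last two are equivalent in doubling metric spaces; see \cite[Section~1.1]{LR1} and \cite{LR2}.

We say that a distance \emph{differentiates all measures} if, for every locally finite Borel measure $\mu$ and every $f\in L^1(\mu)$, the $\mu$-averages of $f$ over $B(x,r)$ tend to $f(x)$ as $r\to0$ for $\mu$-almost every $x$.

\begin{theorem}[Preiss \cite{P}]\label{thm:preiss}
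The distance of a complete separable metric space $X$ differentiates all measures if and only if there are countably many sets $X_m$ covering $X$ and numbers $r_m>0$ such that, for each $m$, the Besicovitch configurations with $y_i\in X_m$ and $\rho(x,y_i)<r_m$ for all $i$ have bounded size.
\end{theorem}

\subsection{Groups and manifolds of step two}
A Carnot group of step two is written $G=V\times Z$, with
\[
(v,z)\cdot(v',z')=\bigl(v+v',\,z+z'+\tfrac12[v,v']\bigr),\qquad
\delta_\lambda(v,z)=(\lambda v,\lambda^2z).
\]
Here $V$ and $Z\neq\{0\}$ are Euclidean spaces, and the bracket $V\times V\to Z$ is a skew bilinear map whose values span $Z$. For $\HH^n$, it is the symplectic form of $\R^{2n}$.

A \emph{homogeneous norm} is a function $N:G\to[0,\infty)$, vanishing only at $0$, such that $N(p^{-1})=N(p)$, $N(\delta_\lambda p)=\lambda N(p)$ and $N(pq)\le N(p)+N(q)$. The corresponding \emph{homogeneous distance} is $d(p,q)=N(p^{-1}q)$. We call both \emph{smooth} if $N$ is $C^\infty$ on $G\setminus\{0\}$. The \emph{sub-Riemannian}, or Carnot-Carath\'eodory, norm of $(v,z)$ is the least length of a curve $\gamma$ in $V$ from $0$ to $v$ with $\frac12\int[\gamma,d\gamma]=z$.

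By a \emph{sub-Riemannian manifold of step two} we mean a connected smooth manifold $X$ with a smooth proper subbundle $\Delta\subset TX$ such that $\Delta+[\Delta,\Delta]=TX$, and a smooth scalar product on $\Delta$. Its distance is the infimum of the lengths of the curves tangent to $\Delta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a Carnot group of step two or a compact sub-Riemannian manifold of step two, and let $d$ be its sub-Riemannian distance. For $D\ge1$ the following are equivalent.
\begin{enumerate}
\item Some distance $\rho$ on $X$ with $d/D\le\rho\le d$ has BCP.
\item Some distance $\rho$ on $X$ with $d/D\le\rho\le d$ differentiates all measures.
\item $D>\sqrt2$.
\end{enumerate}
If $X$ is a Carnot group and $D>\sqrt2$, one can take $\rho$ homogeneous, smooth, and with s-BCP.
\end{theorem}

For general homogeneous distances the answer involves the following notion.

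\begin{definition}
A homogeneous norm $N$ is \emph{monotone} if $N(tv,z)\le N(v,z)$ for all $(v,z)\in G$ and $t\in[0,1]$.
\end{definition}

For small $\kappa>0$, the function $\max\{|v|,\kappa|z|^{1/2}\}$ is a monotone homogeneous norm, and a small multiple of it lies below any given homogeneous norm $N$. The supremum $N_*$ of all monotone homogeneous norms below $N$ is therefore again a monotone homogeneous norm.

\begin{theorem}\label{thm:formula}
Let $d$ be a homogeneous distance, with norm $N$, on a Carnot group $G$ of step two. Set $D(d)=\sup_{p\ne0}N(p)/N_*(p)$.
\begin{enumerate}
\item If $D<D(d)$, no distance $\rho$ on $G$ with $d/D\le\rho\le d$ has w-BCP.
\item If $D>D(d)$, some smooth homogeneous distance $\rho$ with $d/D\le\rho\le d$ has s-BCP.
\end{enumerate}
In particular, $d$ can be approximated by distances with BCP, with distortion tending to $1$, if and only if $N$ is monotone.
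\end{theorem}

For example, $D(d)=1$ for the Cygan-Kor\'anyi distance, the box distance and the distances $d_{\kappa,\alpha}$ of \cite[Section~6]{LR1}, all of which fail BCP. Thus the theorem describes the closure of the set of homogeneous distances with BCP. We do not characterize that set itself. The positive statements rest on the next criterion.

\begin{theorem}\label{thm:criterion}
Let $N$ be a homogeneous norm on a Carnot group $G$ of step two, of class $C^2$ on $G\setminus\{0\}$. Assume that for some $c>0$
\begin{equation}\label{e:strict}
\langle\nabla_v(N^2)(v,z),v\rangle\ge c|v|^2\qquad\text{for all }(v,z)\ne0.
\end{equation}
Then the corresponding distance has s-BCP.
\end{theorem}

The Hebisch-Sikora norms are given by $2\alpha^2N^2=|v|^2+(|v|^4+4\alpha^2|z|^2)^{1/2}$ and satisfy \eqref{e:strict} with $c=\alpha^{-2}$. So Theorem~\ref{thm:criterion} contains the main theorem of \cite{LR1}, with s-BCP in place of BCP. Condition \eqref{e:strict} is akin to the sufficient condition on $\HH^1$ in \cite{GR}. For s-BCP in the commutative parabolic setting, see \cite{D}.

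Section~\ref{s:prelim} states four lemmas. In Section~\ref{s:proofs} we prove Theorem~\ref{thm:criterion} and deduce the covering results on groups. The two lemmas that construct norms are proved in Sections~\ref{s:smooth} and~\ref{s:sqrt2}, and the two that give lower bounds in Section~\ref{s:obstruction}. Section~\ref{s:manifolds} treats manifolds and differentiation of measures.

\section{Preliminary results}\label{s:prelim}

Until the end of Section~\ref{s:obstruction}, $G=V\times Z$ is a Carnot group of step two and $\pi(v,z)=v$. Lebesgue measure, written $|E|$, is invariant under left and right translations, and $\delta_\lambda$ multiplies it by $\lambda^Q$, where $Q=\dim V+2\dim Z$. The constant $C$ may change from line to line.

We use some standard facts, for which see \cite[Section~2]{LR2}. Homogeneous norms are continuous and comparable to $|v|+|z|^{1/2}$, and their distances are doubling. A compact neighbourhood $B=-B$ of $0$ is the unit ball of a homogeneous norm if and only if
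\begin{equation}\label{e:ball}
\delta_tB\cdot\delta_{1-t}B\subset B\qquad\text{for all }t\in[0,1].
\end{equation}
Since $(v,z/k)=\delta_{1/k}((v,z)^k)$, letting $k\to\infty$ shows that every homogeneous norm satisfies
\begin{equation}\label{e:horizontal}
N(v,0)\le N(v,z).
\end{equation}

The first two lemmas produce norms.

\begin{lemma}\label{lem:smooth}
Let $N$ be a monotone homogeneous norm and let $D>1$. There is a smooth homogeneous norm between $N/D$ and $N$ that satisfies \eqref{e:strict} for some $c>0$.
\end{lemma}

\begin{lemma}\label{lem:sqrt2}
Let $N$ be the sub-Riemannian norm of $G$. There is a monotone homogeneous norm $M$ with $N/\sqrt2\le M\le N$.
\end{lemma}

The other two concern distances $\rho$ on $G$ that need not be invariant in any way.

\begin{lemma}\label{lem:monotone}
Let $d$ be a homogeneous distance with norm $N$. If a distance $\rho$ with $d/D\le\rho\le d$ has w-BCP, then there is a monotone homogeneous norm $M$ with $N/D\le M\le N$.
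\end{lemma}

\begin{lemma}\label{lem:endpoint}
Let $d$ be the sub-Riemannian distance of $G$. No distance $\rho$ with $d/\sqrt2\le\rho\le d$ has w-BCP.
\end{lemma}

\section{Proof of the covering theorems on groups}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: w-BCP.} Let $F=N^2$ and $\Sigma=\{N=1\}$. By \eqref{e:strict}, $F(\cdot,z)$ is minimal at $0$. Hence $\nabla_vF(0,z)=0$ for $z\ne0$, and $|\nabla_vF|\le C|v|$ on $\Sigma$.

Let $p=(v,z)$ and $q=(w,s)$ be in $\Sigma$. Write $v=|v|e$ and $w=|w|e'$ with unit vectors $e,e'$, and suppose that $|p-q|\le\eta$ and $|e-e'|\le\eta$. Then
\begin{gather*}
\langle\nabla_vF(p),w\rangle\ge(c-C\eta)|v||w|,\qquad |[w,v]|\le C\eta|v||w|,\\
|v|^2+|w|^2\le2|v||w|+\eta^2 .
\end{gather*}
Euler's identity $\langle\nabla_vF,v\rangle+2\langle\nabla_zF,z\rangle=2F$ also gives
\[
\langle\nabla_zF(p),s\rangle\ge1-C|v|^2-C\eta .
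\]
We have $(\delta_tq)^{-1}p=(v-tw,\,z-t^2s-\frac t2[w,v])$. For small $t$, the remainder in the first order Taylor expansion of $F$ at $p$ is at most $C(t^2|w|^2+t^4)$. Therefore
\[
d(\delta_tq,p)^2\le1-t|v||w|\,(c-C\eta-Ct)-t^2(1-C\eta-Ct^2).
\]
Fix $\eta,t_0>0$, depending only on $N$, so that this is valid and at most $1$ for $0<t\le t_0$.

Consider a Besicovitch configuration of size at least two. After a translation $x=0$, and $y_i=\delta_{r_i}p_i$ with $r_i>0$ and $p_i\in\Sigma$. Divide the indices into a bounded number of classes in which any two $p_i$ are close in the above sense. Within a class we must have $r_j>t_0r_i$ for all $i,j$. If $r$ is the largest radius in the class, its points lie in $B(0,r)$ and are $t_0r$-separated. Their number is bounded by the doubling property.

\emph{Step 2: a density estimate.} Let $B=B(0,1)$. We claim that
\begin{equation}\label{e:density}
|B\cap B(x,s)|\ge s^Q/C\qquad\text{for }x\in B,\ 0<s\le1 .
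\end{equation}
We may assume $N(x)\ge1/2$. The differential of $N$ does not vanish. So, uniformly in $x$ and for small $(w,\zeta)$,
\[
N(x\cdot(w,\zeta))\le1+\langle a,w\rangle+\langle b,\zeta\rangle+C(|w|^2+|\zeta|^2),
\]
where $a,b$ depend on $x$ and $|a|+|b|\ge c_1>0$. Fix a small $\kappa>0$ and let $s\le\kappa$. On the set
\[
|w|\le\kappa s,\quad |\zeta|\le s^2,\quad
\langle a,w\rangle\le-\tfrac12|a|\kappa s,\quad
\langle b,\zeta\rangle\le-\tfrac12|b|s^2,
\]
the right-hand side is at most $1-c_1s^2/2+2C\kappa^2s^2\le1$. This set lies in $B(0,Cs)$ and its measure is at least a constant times $s^Q$. This proves \eqref{e:density}.

\emph{Step 3: s-BCP.} We use Besicovitch's classical selection. Let $A$ and $\mathcal B$ be as in the definition, and keep only the balls centered in $A$. If their radii are unbounded, one ball covers $A$. Otherwise, choose $B_j=B(x_j,r_j)$ successively, with $x_j$ not yet covered and $r_j$ at least half the supremum of the radii of the balls whose center is not yet covered. For $i<j$ we have $d(x_i,x_j)>r_i\ge r_j/2$. As $A$ is totally bounded, either the process stops or $r_j\to0$. In both cases the $B_j$ cover $A$.

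Fix $j$ and let $I=\{i<j:B_i\cap B_j\ne\emptyset\}$. It suffices to bound $\card I$, since the balls can then be put one by one into boundedly many disjoint families. The centers $x_i$ with $i\in I$ and $2^m\le r_i<2^{m+1}$ are $2^m$-separated and lie in $B(x_j,6\cdot2^m)$, so their number is bounded. Hence there is $I'\subset I$ with $\card I\le C\card I'$ in which any two radii differ by a factor greater than $2$. Of two balls indexed by $I'$, the larger was chosen first, so neither contains the center of the other. By Step~1 these balls have bounded multiplicity. By \eqref{e:density}, translated and dilated, each of them meets $B(x_j,2r_j)$ in measure at least $r_j^Q/C$. So $\card I'$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
If $d/D\le\rho\le d$ and $\rho$ has w-BCP, Lemma~\ref{lem:monotone} gives $N/D\le N_*$, that is, $D\ge D(d)$. If $D>D(d)$, apply Lemma~\ref{lem:smooth} to $N_*$ and $D/D(d)$, and then Theorem~\ref{thm:criterion}.
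\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for groups, apart from (2)]
Lemma~\ref{lem:endpoint} gives (1)$\Rightarrow$(3). Lemma~\ref{lem:sqrt2} says that $D(d)\le\sqrt2$. So Theorem~\ref{thm:formula} gives (3)$\Rightarrow$(1) and the last assertion.
\end{proof}

\section{Proof of Lemma~\ref{lem:smooth}}\label{s:smooth}

We first thicken the unit ball $B$ of $N$, so that the triangle inequality survives small changes of the bracket. For $0<\eta<\eps<1$ consider the vector sum
\[
B_1=B+\{(w,\zeta):|w|\le\eta,\ |\zeta|\le\eps\}.
\]
Let $b:V\times V\to Z$ be a skew bilinear map with $|b(v,v')-[v,v']|\le\eta|v||v'|$, and let $*$ be the group law defined by $b$. Take $p=(v,z)+(w,\zeta)$ and $p'=(v',z')+(w',\zeta')$ in $B_1$, decomposed as in the definition, and $s,t\ge0$ with $s+t=1$. Then
\[
\delta_tp*\delta_sp'=\delta_t(v,z)\cdot\delta_s(v',z')
+\bigl(tw+sw',\ t^2\zeta+s^2\zeta'+\tfrac12ts\,e\bigr),
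\]
where $e=b(v+w,v'+w')-[v,v']$ has norm at most $C\eta$. Choose $\eta$ with $C\eta\le4\eps$. The last coordinate above then has norm at most $(t+s)^2\eps=\eps$, so $\delta_tp*\delta_sp'\in B_1$. By \eqref{e:ball}, $B_1$ is the unit ball of a function $N_1$ that is a homogeneous norm for all these laws at once. It is monotone, since $B_1$ is stable under $(v,z)\mapsto(tv,z)$ for $t\in[0,1]$.

If $(0,z)\in B_1$, the monotonicity of $N$ shows that $(v,z)\in B_1$ for all $|v|\le\eta$. If $(v,0)\in B_1$, then \eqref{e:horizontal} shows that $(v,z)\in B_1$ for all $|z|\le\eps$. Together with monotonicity and \eqref{e:horizontal} for $N_1$, this gives
\begin{equation}\label{e:flat}
\begin{aligned}
N_1(v,z)&=N_1(0,z)&&\text{if }|v|\le\eta N_1(0,z),\\
N_1(v,z)&=N_1(v,0)&&\text{if }|z|\le\eps N_1(v,0)^2.
\end{aligned}
\end{equation}

Let $\nu$ be a smooth probability measure on $GL(V)\times GL(Z)$ with compact support very close to the identity, and set
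\[
N_2(v,z)=\int N_1(Av,A'z)\,d\nu(A,A').
\]
The map $(A,A')$ is an isomorphism from $G$ to the group with bracket $A'[A^{-1}\cdot,A^{-1}\cdot]$, which is one of the maps $b$ above. So each integrand, and hence $N_2$, is a monotone homogeneous norm on $G$. As a convolution, $N_2$ is smooth along each orbit of $GL(V)\times GL(Z)$. One orbit is the open set $\{v\ne0,z\ne0\}$. By \eqref{e:flat}, $N_2$ does not depend on $v$ near a point $(0,z)\ne0$, and does not depend on $z$ near a point $(v,0)\ne0$. So $N_2$ is smooth on $G\setminus\{0\}$.

Finally, $N_3=(N_2^2+\eps|v|^2)^{1/2}$ is a smooth homogeneous norm by Minkowski's inequality. It satisfies \eqref{e:strict} with $c=2\eps$, because $N_2$ is monotone. When $\eps\to0$ and the support of $\nu$ shrinks to the identity, $N_3/N\to1$ uniformly on $G\setminus\{0\}$, by continuity and homogeneity of $N$. A suitable multiple of $N_3$ is the required norm. \qed

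\section{Proof of Lemma~\ref{lem:sqrt2}}\label{s:sqrt2}

Starting from horizontal segments, we must be able to take products and shrink the horizontal coordinate any number of times, while losing the factor $\sqrt2$ only once. We control both operations by a phase function. The idea of counting the eigenvalues of the skew part of a triangular matrix through the argument of a determinant comes from the theory of Volterra operators \cite{GK}.

\subsection{Models and their phase}
A \emph{model} of size $k$ is a pair $(a,S)$, where $a\in\R^k$ and $S$ is a real skew $k\times k$ matrix. For $u\in V^k$ set $|u|^2=\sum|u_j|^2$ and
\[
\EE(a,S;u)=\Bigl(\sum_j a_ju_j,\ \frac12\sum_{j,l}S_{jl}[u_j,u_l]\Bigr)\in G .
\]
The \emph{product} of $(a,S)$ and $(a',S')$ is the model
\[
a''=\begin{pmatrix}a\\a'\end{pmatrix},\qquad
S''=\begin{pmatrix}S&\frac12aa'^T\\-\frac12a'a^T&S'\end{pmatrix}.
\]
By the group law, $\EE(a'',S'';(u,u'))=\EE(a,S;u)\cdot\EE(a',S';u')$.

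The eigenvalues $\lambda_1,\dots,\lambda_k$ of $W=S+\frac12aa^T$ have nonnegative real part. The Hermitian matrix $I+irS$ is invertible for all but finitely many $r>0$. For these $r$ we define the \emph{phase}
\[
\theta(r)=\sum_j\arg(1+ir\lambda_j),\qquad \arg\in[0,\pi].
\]
Relations between phases are always understood to hold outside a finite set of values of $r$. We write $\ind$ for the number of negative eigenvalues of a Hermitian matrix or form.

\begin{lemma}\label{lem:phase}
The phase is well defined, and the phase of a product is the sum of the phases. Moreover
\begin{equation}\label{e:phase}
\theta(r)=\pi n(r)+\arctan\mu(r),
\end{equation}
where $n(r)=\ind(I+irS)$ and $\mu(r)=\frac r2a^T(I+irS)^{-1}a\in\R$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ the matrix $I+irS+\frac{itr}2aa^T$ has its eigenvalues in the closed upper half-plane. Its determinant is $(1+it\mu(r))\det(I+irS)\ne0$. The sum of the arguments of its eigenvalues is thus a continuous argument of this determinant, and it equals $\pi n(r)$ at $t=0$. Taking $t=1$ gives \eqref{e:phase}. The matrix $W''$ of a product is block triangular with diagonal blocks $W$ and $W'$, so phases add.
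\end{proof}

For $x\ge0$ let
\[
g(x)=x+\frac\pi2\Bigl\lfloor\frac{2x}\pi\Bigr\rfloor .
\]
Then $x\le g(x)\le2x$ and $g(x)+g(x')\le g(x+x')$. Also, $g$ takes no value in any interval $[\pi n-\pi/2,\pi n)$ with $n$ an integer. For $\ell>0$, call a model \emph{$\ell$-admissible} if $\theta(r)\le g(r\ell/2)$.

\begin{lemma}\label{lem:admissible}
The model $(\sqrt\ell,0)$ of size one is $\ell$-admissible. The product of an $\ell$-admissible and an $\ell'$-admissible model is $(\ell+\ell')$-admissible. If $(a,S)$ is $\ell$-admissible, then so are $(-a,-S)$ and $(ta,S)$ for $t\in[0,1]$, and $(\sqrt\lambda\,a,\lambda S)$ is $\lambda\ell$-admissible for $\lambda>0$.
\end{lemma}

\begin{proof}
The phase of $(\sqrt\ell,0)$ is $\arctan(r\ell/2)$. For products, use Lemma~\ref{lem:phase} and the superadditivity of $g$. The models $(-a,-S)$ and $(\sqrt\lambda\,a,\lambda S)$ have matrices $W^T$ and $\lambda W$.

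The phase of $(ta,S)$ is $\pi n(r)+\arctan(t^2\mu(r))$. If $\mu(r)\ge0$, this is at most $\theta(r)$. If $\mu(r)<0$, it is at most $\pi n(r)$. But $g(r\ell/2)\ge\theta(r)>\pi n(r)-\pi/2$, and the gaps in the range of $g$ force $g(r\ell/2)\ge\pi n(r)$.
\end{proof}

\subsection{Comparison of models}
The next lemma is a real counterpart of results of Li and Sze \cite{LS} on common isotropic subspaces of two Hermitian forms. Its proof goes through the generic case of Williamson's normal form \cite{W}, which we derive.

\begin{lemma}\label{lem:pencil}
Let $\Gamma$ be a symmetric and $\Omega$ a skew bilinear form on a Euclidean space $Y$. Suppose that $\Gamma$ is positive definite on a subspace of codimension at most $k$, and that $\ind(\Gamma+ir\Omega)\ge k$ for a dense set of $r>0$. Then there is a real subspace of dimension $k$ on which $\Gamma\le0$ and $\Omega=0$.
\end{lemma}

\begin{proof}
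We identify forms with matrices. By continuity, the $k$-th smallest eigenvalue of $\Gamma+ir\Omega$ is nonpositive for all $r\ge0$. So if $\Gamma-2\eps I<\Gamma'<\Gamma-\eps I$ with $\eps$ small, then $\ind\Gamma'=k$ and $\ind(\Gamma'+ir\Omega)\ge k$ for all $r\ge0$. We can also require that $\Gamma'$ be invertible and that $s\mapsto\det(\Gamma'-s\Omega)$, which has degree at most $\operatorname{rank}\Omega$, have $\operatorname{rank}\Omega$ distinct roots. Indeed, this is the nonvanishing of a polynomial in $\Gamma'$, and it holds for a suitable diagonal matrix in a basis where $\Omega$ has its standard form. By compactness of the Grassmannian it suffices to treat such a $\Gamma'$, which we rename $\Gamma$.

Now $J=\Gamma^{-1}\Omega$ is diagonalizable over $\C$, has simple nonzero eigenvalues, and is skew with respect to $\Gamma$. Two eigenvectors are orthogonal for the complex bilinear extensions of $\Gamma$ and $\Omega$ unless their eigenvalues add up to zero. We obtain a real decomposition
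\[
Y=\ker\Omega\oplus(Y^+\oplus Y^-)\oplus\bigoplus_jP_j
\]
that is orthogonal for both forms. Here $Y^\pm$ corresponds to the eigenvalues with positive, respectively negative, real part, and the plane $P_j$ to a pair $\pm i\beta_j$ with $\beta_j>0$.

Both forms vanish on $Y^+$ and on $Y^-$, and $\Gamma$ is nondegenerate on their sum. So these spaces have the same dimension $h$, and on their sum $\ind\Gamma=h$ and $\ind(\Gamma+ir\Omega)\le h$. Each $P_j$ has a basis $y,Jy/\beta_j$ in which $\Gamma=\pm I$ and $\Omega$ is $\pm\beta_j$ times the area form. Call $P_j$ positive or negative according to the sign of $\Gamma$. In this basis $\Gamma+ir\Omega$ has eigenvalues $1\pm r\beta_j$ on a positive plane and $-1\pm r\beta_j$ on a negative one. Comparing $\ind(\Gamma+ir\Omega)\ge k$ with $\ind\Gamma=k$ gives, for all $r>0$,
\[
\card\{j:P_j\text{ negative},\ r\beta_j\ge1\}\le
\card\{j:P_j\text{ positive},\ r\beta_j>1\}.
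\]
Hence we can assign to the negative planes $P_j$ distinct positive planes $P_{j'}$ with $\beta_{j'}\ge\beta_j$. Take a similarity $P_j\to P_{j'}$ of ratio $(\beta_j/\beta_{j'})^{1/2}\le1$, oriented so that it reverses the sign of $\Omega$. On its graph $\Gamma\le0$ and $\Omega=0$. The sum of these graphs, of $Y^+$, and of a maximal $\Gamma$-negative subspace of $\ker\Omega$ has dimension $\ind\Gamma=k$. It is the required subspace.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $(a,S)$ and $(a',S')$ be models of sizes $k$ and $k'$, with $a'\ne0$, whose phases satisfy $\theta<\theta'$. For every $u\in V^k$ there is $u'\in V^{k'}$ with $|u'|\le|u|$ and $\EE(a',S';u')=\EE(a,S;u)$.
\end{lemma}

\begin{proof}
On $\R^k\oplus\R^{k'}$ put $\Gamma=(-I)\oplus I$, $\Omega=(-S)\oplus S'$ and $b=(-a,a')$. Let $Y=b^\perp$. Outside a finite set of $r$, the matrix $H=\Gamma+ir\Omega$ is invertible and has index $k-n(r)+n'(r)$. By \eqref{e:phase}, either $n'(r)>n(r)$, or $n'(r)=n(r)$ and $\mu'(r)>\mu(r)$.

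In the first case, $H$ has index at least $k$ on the hyperplane $Y\otimes\C$. In the second case $b^TH^{-1}b=\frac2r(\mu'(r)-\mu(r))>0$. So $H^{-1}b$ is an $H$-positive vector that is $H$-orthogonal to $Y\otimes\C$, and $H$ has index $k$ on this hyperplane. Also, $\Gamma$ is positive definite on $Y\cap(0\oplus\R^{k'})$.

Lemma~\ref{lem:pencil} now gives a $k$-dimensional subspace of $Y$ on which $\Gamma\le0$ and $\Omega=0$. As $\Gamma\le0$ on it, it is the graph of a linear map $T:\R^k\to\R^{k'}$ with $\|T\|\le1$. Its other two properties read $T^Ta'=a$ and $T^TS'T=S$. Set $u'_l=\sum_jT_{lj}u_j$. Then $\EE(a',S';u')=\EE(a,S;u)$, and $|u'|\le|u|$ because $V$ is Euclidean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sqrt2}]
Define
\[
M(p)=\inf\Bigl\{\frac{\ell+|u|^2}2:\ p=\EE(a,S;u),\ (a,S)\text{ is $\ell$-admissible}\Bigr\}.
\]
By Lemma~\ref{lem:admissible}, $M$ is subadditive, symmetric and monotone. It is homogeneous because $\EE(\sqrt\lambda\,a,\lambda S;\sqrt\lambda\,u)=\delta_\lambda\EE(a,S;u)$. The models of size one give $M(v,0)\le|v|$. Using commutators, one writes any $p$ as a product of elements $(v_j,0)$ with $\sum|v_j|\le CN(p)$. So $M\le CN$, and $M$ is continuous. Approximating curves in $V$ by inscribed polygons, we get $M\le N$.

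It remains to show that $N\le\sqrt2M$. Let $p=\EE(a,S;u)$, with $(a,S)$ an $\ell$-admissible model of size $k$. Its phase satisfies $\theta(r)\le\min\{r\ell,\pi k\}$. Fix $L>2\ell$, and let $(a',S')$ be the product of $m$ copies of $(\sqrt{L/m},0)$. Its phase
\[
\theta'(r)=m\arctan\frac{rL}{2m}
\]
is increasing and concave, and vanishes at $0$. For large $m$ we have $\theta'(\pi k/\ell)>\pi k$, and hence $\theta'(r)>\min\{r\ell,\pi k\}$ for all $r>0$. By Lemma~\ref{lem:compare}, $p$ is the product of $m$ elements $(\sqrt{L/m}\,u_l',0)$ with $|u'|\le|u|$. The Cauchy-Schwarz inequality gives $N(p)\le\sqrt L\,|u|$. Letting $L\downarrow2\ell$, we obtain
\[
N(p)\le\sqrt{2\ell}\,|u|\le\sqrt2\cdot\frac{\ell+|u|^2}2 . \qedhere
\]
\end{proof}

\section{Two obstructions to BCP}\label{s:obstruction}

In this section $d$ is a homogeneous distance with norm $N$, and $\rho\le d$ is a distance on $G$ that has w-BCP. By Pansu's theorem \cite{Pa}, a Lipschitz function $f:(G,d)\to\R$ is differentiable at almost every $x$, in the sense that
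\[
f(xq)=f(x)+\langle\xi,\pi(q)\rangle+o(N(q))
\]
for some $\xi\in V$. Let $\xi(x,y)$ be this vector for $f=\rho(y,\cdot)$, and put $\xi(x,y)=0$ if that function is not differentiable at $x$. The map $\xi$ is bounded and Borel. We also set
\[
h(x,y)=\frac{\langle\xi(x,y),\pi(x^{-1}y)\rangle^+}{d(x,y)}\quad(x\ne y),
\qquad F_r(y,p)=\frac{\rho(y,y\,\delta_rp)}r .
\]
Note that $|F_r(y,p)-F_r(y,q)|\le d(p,q)$.

\subsection{Monotonicity}
The next lemma adapts the construction of Besicovitch families in \cite[Section~6.1]{LR1} to distances without invariance. For homogeneous distances on $\HH^1$, that construction is used in \cite{GR} to obtain radial monotonicity of the unit ball.

\begin{lemma}\label{lem:h}
For every $x\in G$, we have $h(x,y)\to0$ as $y\to x$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$ and $y_j\to x$ such that $\langle\xi(x,y_j),u_j\rangle\ge2c$, where $u_j=\pi(x^{-1}y_j)/d(x,y_j)$. The $u_j$ are bounded. Passing to a subsequence, we may assume that $\langle\xi(x,y_i),u_j\rangle\ge c$ for all $i,j$. Each $\rho(y_i,\cdot)$ is differentiable at $x$. So, for fixed $i$ and all large $j$,
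\[
\rho(y_i,y_j)>\rho(y_i,x)>\rho(y_j,x).
\]
A further subsequence gives Besicovitch configurations of every size.
\end{proof}

\begin{lemma}\label{lem:average}
For every bounded measurable set $E$, every $(v,z)\in G$ and every $t\in[0,1]$,
\[
\lim_{r\to0}\int_E\bigl(F_r(y,(tv,z))-F_r(y,(v,z))\bigr)^+dy=0 .
\]
\end{lemma}

\begin{proof}
These integrals are equicontinuous in $(t,v,z)$. So it suffices to fix $t>0$ and to show that they tend to $0$ after integration in $(v,z)$ over a ball $K$.

Write $p_\tau=(\tau v,z)$ and $x_\tau=y\,\delta_rp_\tau$. Then $x_{\tau+s}=x_\tau\cdot(rsv,0)$ and $\pi(x_\tau^{-1}y)=-r\tau v$. Fix $y$ and $r$. By Fubini's theorem, for almost every $(v,z)\in K$ the function $\rho(y,\cdot)$ is differentiable at $x_\tau$ for almost every $\tau\in[t,1]$. For such $(v,z)$,
\[
F_r(y,p_t)-F_r(y,p_1)=\int_t^1\langle\xi(x_\tau,y),-v\rangle\,d\tau
\le C\int_t^1h(x_\tau,y)\,d\tau,
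\]
with $C$ depending on $K$ and $t$. Right translations preserve measure. So there is a bounded set $E'$ such that, for $r\le1$,
\[
\int_Eh(y\,\delta_rp_\tau,y)\,dy\le\int_{E'}h(x,x\,\delta_rp_\tau^{-1})\,dx .
\]
Since $h$ is bounded, Lemma~\ref{lem:h} and dominated convergence in $(x,\tau,v,z)$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Let $E$ be a ball and set
\[
M(p)=\limsup_{r\to0}\frac1{|E|}\int_EF_r(y,p)\,dy .
\]
Then $M$ is homogeneous and $N/D\le M\le N$. Replacing $E$ by $E\,\delta_rq$, for a fixed $q$, changes the integral by $o(1)$. So the relations
\[
F_r(y,pq)\le F_r(y,p)+F_r(y\,\delta_rp,q),\qquad
F_r(y,p^{-1})=F_r(y\,\delta_rp^{-1},p)
\]
show that $M$ is subadditive and symmetric. It is monotone by Lemma~\ref{lem:average}.
\end{proof}

\begin{remark}
One has $D(d)\ge\sqrt2$ for every geodesic homogeneous distance on $G$, hence for all sub-Finsler ones. Indeed, let $\lambda$ be a linear form on $Z$ whose maximum on $\{z:N(0,z)\le1\}$ is $1$, attained at $z$. Cutting a geodesic in half gives $(0,z)=(v,z_1)\cdot(-v,z_2)$, with both factors of norm $1/2$. For some $j$ we have $\lambda(z_j)\ge1/2$, so $N(0,z_j)\ge1/\sqrt2$, whereas $N_*(0,z_j)\le1/2$. We do not know whether $D(d)=\sqrt2$ for all sub-Finsler distances.
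\end{remark}

\subsection{The critical distortion}

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
Suppose that $d$ is sub-Riemannian and that $\rho\ge d/\sqrt2$. Choose orthonormal $e_1,e_2\in V$ maximizing $|[e_1,e_2]|$, and rescale the scalar product of $Z$ so that the maximum is $1$. Then $|[v,w]|\le|v||w|$ for all $v,w$. By Wirtinger's inequality, a closed curve of length $\ell$ in $V$ has $|\frac12\int[\gamma,d\gamma]|\le\ell^2/(4\pi)$.

From now on we restrict $d$ and $\rho$ to the subgroup $\HH^1=\R^2\times\R$ with basis $e_1,e_2,[e_1,e_2]$, and use the above notation and lemmas in this group. In particular $|\xi|\le1$. Let
\[
\Phi(v,z)=\sqrt{2\pi z},\qquad U=\{(v,z)\in\HH^1:|v|^2<8z/\pi\}.
\]

\emph{Step 1: the limit of $F_r$ on $U$.} For $z>0$, the bound on closed curves gives $F_r(y,(0,z))\ge\sqrt{2\pi z}$. A semicircle of length $\sqrt{2\pi z}$ bounds, with its chord, the area $z$, and the chord has length $\sqrt{8z/\pi}$. So $F_r(y,(\bar v,z))\le\sqrt{2\pi z}$ when $|\bar v|^2=8z/\pi$. Each $p\in U$ lies on the segment between $(0,z)$ and such a point $(\bar v,z)$. Two applications of Lemma~\ref{lem:average} give
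\begin{equation}\label{e:limit}
F_r(\cdot,p)\to\Phi(p)\quad\text{in }L^1_{\rm loc}(\HH^1)\text{ as }r\to0,\qquad p\in U.
\end{equation}

\emph{Step 2: gradients.} For $w\in\R^2$ let $X_w=\partial_w+\frac12[v,w]\partial_z$. This vector field is left-invariant and divergence free. Let $\chi$ be a smooth probability density with compact support in $U$, and put
\[
g_r(x)=\int\chi(p)\,\langle\xi(x,x\,\delta_rp^{-1}),w\rangle\,dp .
\]
Let $E$ be bounded and measurable. The substitution $x=y\,\delta_rp$ changes $E$ by a set of measure $o(1)$, and $\langle\xi(y\,\delta_rp,y),w\rangle$ is almost everywhere the $X_w$-derivative of $F_r(y,\cdot)$. Integrating by parts and using \eqref{e:limit}, we find
\[
\int_Eg_r=-\int_E\int F_r(y,p)\,X_w\chi(p)\,dp\,dy+o(1)\longrightarrow|E|\int\chi\,X_w\Phi .
\]
Since $E$ is arbitrary, Fatou's lemma yields
\begin{equation}\label{e:fatou}
\liminf_{m\to\infty}g_{1/m}(x)\le\int\chi\,X_w\Phi\qquad\text{for almost every }x.
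\end{equation}

\emph{Step 3: a configuration of any given size $k$.} Let $\beta=\pi/(2k)$ and $v_j=(\cos j\beta,-\sin j\beta)$. The point $(v_j,1)$ lies in $U$, and there $X_{v_{j+1}}\Phi=-4c$, where $c=\sqrt{2\pi}\sin\beta/16$. Choose $0<\eta<c/(2k+1)$ so small that, for $1\le j\le k$, the closed Euclidean ball $K_j$ of radius $\eta$ about $(v_j,1)$ lies in $U$ and $X_{v_{j+1}}\Phi\le-2c$ on $K_j$.

Apply \eqref{e:fatou} for each $j$, with $w=v_{j+1}$ and $\chi$ supported in $K_j$. We obtain a single point $x$ such that, for every $j\le k$, there are arbitrarily small $r$ and points $p=(v,z)\in K_j$ for which $y=x\,\delta_rp^{-1}$ satisfies
\[
\langle\xi(x,y),v_{j+1}\rangle\le-c .
\]
In particular $\rho(y,\cdot)$ is differentiable at $x$. For small $r$, Lemma~\ref{lem:h} gives $\langle\xi(x,y),v\rangle\ge-\eta$, and so $\langle\xi(x,y),v_j\rangle\ge-2\eta$. For $j<l\le k$ we have
\[
v_l=\frac{\sin(l-j)\beta}{\sin\beta}\,v_{j+1}-\frac{\sin(l-j-1)\beta}{\sin\beta}\,v_j .
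\]
The first quotient is at least $1$ and the second lies in $[0,k]$. Hence
\[
\langle\xi(x,y),\pi(q^{-1})\rangle\ge c-(2k+1)\eta>0\qquad\text{for }q\in K_l,\ j<l\le k.
\]
It follows that $\rho(y,x\,\delta_sq^{-1})>\rho(y,x)$ for all such $q$ and all small $s>0$. Choose such points $y=y_j$ for $j=1,\dots,k$ in turn, each at a scale small enough in terms of the previous ones. Then $\rho(y_j,y_l)>\rho(y_j,x)>\rho(y_l,x)$ for $j<l$. As $k$ is arbitrary, this contradicts w-BCP.
\end{proof}

\section{Generalization to manifolds and differentiation of measures}\label{s:manifolds}

Let $(X,d)$ be a compact sub-Riemannian manifold of step two. We use the following classical facts (\cite{Mi}, \cite{Be}). In charts, $d(x,y)\le C|x-y|^{1/2}$ locally. A smooth volume is Ahlfors regular, so $(X,d)$ is doubling. At every $x_0$, the pointed spaces $(X,jd,x_0)$ converge in the Gromov-Hausdorff sense, as $j\to\infty$, to a sub-Riemannian Carnot group of step two.

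\begin{lemma}\label{lem:local}
Let $x_0\in X$ and $D>\sqrt2$. Some open neighbourhood of $x_0$ carries a distance $\sigma$ with w-BCP such that $d/D\le\sigma\le d$.
\end{lemma}

\begin{proof}
Subsets inherit w-BCP. By the case of groups, it therefore suffices to embed neighbourhoods of $x_0$ into sub-Riemannian Carnot groups of step two with distortion arbitrarily close to $1$.

Take coordinates $(v,z)\in V\times Z$ centered at $x_0$, with $V=\Delta_{x_0}$ as a Euclidean space. After subtracting a quadratic function of $v$ from $z$, the distribution is given by
\[
dz=\tfrac12[v,dv]+R(v,z)\,dv .
\]
Here $[\cdot,\cdot]$ is skew bilinear, $R$ takes values in $\operatorname{Hom}(V,Z)$, and $R(0)=0$, $\partial_vR(0)=0$. The values of the bracket span $Z$, so it defines a Carnot group $G$. Let $N$ be its sub-Riemannian norm.

Fix a large $\Lambda$. Let $\widetilde G$ be the group with second layer $Z$, first layer $V\oplus\operatorname{Hom}(V,Z)$ normed by $(|v|^2+\Lambda^2|A|^2)^{1/2}$, and bracket
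\[
[(v,A),(v',A')]=[v,v']+Av'-A'v .
\]
Let $\tilde d$ be its sub-Riemannian distance. Differentiation shows that $\Psi(v,z)=(v,R,z-\frac12Rv)$ maps curves tangent to $\Delta$ to horizontal curves of $\widetilde G$. Below, $o(\cdot)$ refers to $x,y\to x_0$. Along curves tangent to $\Delta$ near $x_0$, the length element is $(1+o(1))|dv|$ and $|dR|=o(|dv|)$. Hence
\[
\tilde d(\Psi(x),\Psi(y))\le(1+o(1))\,d(x,y).
\]

For the converse, we compute $\Psi(x)^{-1}\Psi(y)=(v_y-v_x,R(y)-R(x),\zeta)$, where
\[
\zeta=z_y-z_x-\tfrac12[v_x,v_y]-\tfrac12(R(x)+R(y))(v_y-v_x).
\]
Let $\ell=N(v_y-v_x,\zeta)$. Deleting the $A$-component of a horizontal curve of length $L$ from the origin of $\widetilde G$ changes the $Z$-coordinate of its endpoint by at most $CL^2/\Lambda$. So
\[
\ell\le(1+C\Lambda^{-1/2})\,\tilde d(\Psi(x),\Psi(y)),
\]
with $C$ independent of $\Lambda$. Let $\gamma$ be a curve of length $\ell$ in $V$ from $v_x$ to $v_y$ with $\frac12\int[\gamma-v_x,d\gamma]=\zeta$. Its lift from $x$, tangent to $\Delta$, has length $(1+o(1))\ell$ and ends at a point $y'$ with $v_{y'}=v_y$. Along the lift $R$ varies by $o(\ell)$, and so
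\[
z_{y'}-z_y=\int\Bigl(R-\frac{R(x)+R(y)}2\Bigr)d\gamma=o(\ell^2)+O(\ell\,|z_{y'}-z_y|).
\]
Thus $|z_{y'}-z_y|=o(\ell^2)$ and $d(y',y)=o(\ell)$. We conclude that $d(x,y)\le(1+o(1))\ell$. It remains to take $\Lambda$ large and then the neighbourhood small.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
\emph{(3)$\Rightarrow$(1) for manifolds.} Given $x_0$, let $U$ and $\sigma$ be the neighbourhood and the distance of Lemma~\ref{lem:local}. Extend $\sigma$ to $X$ by giving it the value $\infty$ on pairs of distinct points not both in $U$. Choose $r>0$ with $B_d(x_0,(D+1)r)\subset U$. Let $f=(r-\sigma(x_0,\cdot))^+$ and
\[
\hat\sigma(x,y)=\min\bigl\{\sigma(x,y),\ \max\{f(x),f(y)\}\bigr\}.
\]
We have $|f(x)-f(y)|\le\hat\sigma(x,y)$, and the triangle inequality for $\hat\sigma$ follows. By the choice of $r$, $\hat\sigma\le d$ on $X$. Also $\hat\sigma=\sigma$ on the open set $\{\sigma(x_0,\cdot)<r/3\}$.

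In a Besicovitch configuration for $\hat\sigma$, at most one index $i$ satisfies $\hat\sigma(x,y_i)=\max\{f(x),f(y_i)\}$, since $\hat\sigma(y_i,y_j)\le\max\{f(y_i),f(y_j)\}$. The other indices, if there are at least two, give a configuration in $(U,\sigma)$. So $\hat\sigma$ has w-BCP.

Cover $X$ by finitely many of the sets $\{\sigma(x_0,\cdot)<r/3\}$, and let $r_0$ be a Lebesgue number of this cover for $d$. Let $\rho$ be the maximum of the corresponding pseudo-distances $\hat\sigma$ and of the pseudo-distances $|d(a,x)-d(a,y)|$, where $a$ runs over a finite $(1-1/D)r_0/2$-net. Then $\rho\le d$. The first group gives $\rho\ge d/D$ when $d<r_0$, and the second when $d\ge r_0$.

Each of these finitely many pseudo-distances has w-BCP, those of the second group being pulled back from $\R$. Given a Besicovitch configuration for $\rho$, color each pair $\{i,j\}$ by a pseudo-distance that realizes $\rho(y_i,y_j)$. A monochromatic set of indices is a configuration for that pseudo-distance. By Ramsey's theorem, $\rho$ has w-BCP (compare the result on products in \cite{LR2}). Since $\rho$ is doubling, it has BCP.

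\emph{(1)$\Rightarrow$(2)} follows from Theorem~\ref{thm:preiss}.

\emph{(2)$\Rightarrow$(3), for groups and manifolds.} Among the sets $X_m$ of Theorem~\ref{thm:preiss}, choose one whose closure $E$ has positive volume. Configurations are defined by strict inequalities, so those with $y_i\in E$ and $\rho(x,y_i)<r_m$ also have bounded size. Let $x_0$ be a density point of $E$, and let $(G,d_G)$ be the tangent group at $x_0$, which is $X$ itself if $X$ is a Carnot group. There are maps $\varphi_j:G\to X$ such that, for all $p,q\in G$,
\[
j\,d(\varphi_j(p),\varphi_j(q))\to d_G(p,q)\qquad\text{and}\qquad j\,d(\varphi_j(0),x_0)\to0 .
\]
By density and Ahlfors regularity, $j\,d(\varphi_j(p),E)\to0$, so we may assume that the $\varphi_j$ take values in $E$. Let $\rho_\infty(p,q)$ be the limit of $j\rho(\varphi_j(p),\varphi_j(q))$ along a nonprincipal ultrafilter. This is a distance on $G$ with $d_G/D\le\rho_\infty\le d_G$. Every Besicovitch configuration for $\rho_\infty$ is mapped by some $\varphi_j$ to a configuration for $\rho$ with $y_i\in E$ and $\rho(x,y_i)<r_m$. So $\rho_\infty$ has w-BCP, and Lemma~\ref{lem:endpoint} gives $D>\sqrt2$.
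\end{proof}

\end{document}
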